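\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\gSL}{\operatorname{\mathbf{SL}}}
\newcommand{\gPGL}{\operatorname{\mathbf{PGL}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sep}{\mathrm{sep}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal R}

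\title[Commutators and motivic decomposition]
{Commutators and the motives of compactified $\gSL_1(D)$-torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Karpenko and Merkurjev on the motives of
compactified $\gSL_1(D)$-torsors, $D$ being a division algebra of prime degree.
The proof uses the commutator map and elementary intersection theory.
It is the same in all characteristics.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $D$ be a central division algebra of prime degree $p$ over a field $F$, let $S$ be its
Severi-Brauer variety, and let $G=\gSL_1(D)$. Every $G$-torsor $E$ is isomorphic to a
hypersurface $\Nrd=c$ in the affine space of $D$, with $c\in F^\times$. By a \emph{smooth
compactification} of $E$ we mean a smooth complete variety $X$ in which $E$ is open and dense.

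We take Chow groups and Chow motives (see \cite[\S64]{EKM}) with coefficients in
$\Lambda=\Z_{(p)}$. Finite sums of Tate motives $\Lambda(i)$ are called \emph{split}. Set
\[
R=\bigoplus_{i=0}^{p-1}\Lambda\bigl(i(p+1)\bigr).
\]
A direct summand $\cR$ of the motive $M(X)$ is a \emph{Rost motive of $X$} if $\cR_K\simeq R$
whenever $K/F$ is a field extension over which $X$ acquires a closed point of degree prime to
$p$. Up to isomorphism there is at most one such summand, \cite[Proposition 3.4]{snv}.

For $p=2$ the torsor $E$ is an open part of a norm quadric, whose motive was decomposed by
M.~Rost. For $p=3$ the motive of one particular compactification was decomposed by N.~Semenov
\cite{Semenov} and by A.~Vishik and K.~Zainoulline \cite{VZ}, up to a summand that vanishes once
$D$ is split. The general result is due to N.~Karpenko and A.~Merkurjev.

\begin{theorem}[{\cite[Theorem 1.1]{KM}}]\label{main}
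Let $X$ be a smooth compactification of a $G$-torsor $E$ such that the motive $M(X_{F(S)})$ is
split. Then $X$ has a Rost motive $\cR$, and
\[
M(X)\simeq \cR\oplus M(S)(n_1)\oplus\dots\oplus M(S)(n_r)
\]
for some integers $n_j$. The motive $M(S)$ is indecomposable. So is $\cR$, unless $E$ is trivial,
in which case $\cR\simeq R$. In both cases the resulting decomposition of $M(X)$ into
indecomposable motives is unique up to order and isomorphism.
\end{theorem}

The difficult step in \cite{KM} is the construction of a class $h\in\CH^{p+1}(G)$ which is
additive with respect to the group law and satisfies $h^{p-1}\ne0$. The class is obtained there
from the $K$-cohomology of $G$ by a differential of the Brown-Gersten-Quillen spectral sequence,
with the help of theorems of Suslin, Merkurjev and Yagunov. The nonvanishing of $h^{p-1}$ is
derived from Rost's theory of basic correspondences on norm varieties and from resolution of
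singularities, and is then carried over to positive characteristic by specialization. These
results were applied by R.~Fino \cite{Fino}, and Merkurjev \cite{Merkurjev} went on to compute
the triangulated motive of $G$. We do not know of another proof of Theorem \ref{main}.

The proof below needs none of these tools. We work with the quotient $\CH_D$ of the Chow ring by
the cycles on which $D$ splits, and we consider the commutator map
\[
\kappa:\gPGL_1(D)\times\gPGL_1(D)\to G.
\]
As far as $\CH_D$ is concerned, the source of $\kappa$ is a product of two projective spaces.
By Hilbert's Theorem 90, $\kappa$ has a rational multisection of degree prime to $p$. Therefore
$\CH_D(G)$ embeds into $\F_p[x,y]/(x^{p^2},y^{p^2})$ and satisfies the K\"unneth formula. Now take
\emph{any} nonzero $h\in\CH_D(G)$ of the least positive codimension $m$. Powers of one element
commute, so the binary form $\kappa^*(h)$ vanishes on $\P^1(\F_p)$, and $m\geq p+1$. By
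minimality $h$ is additive, which forces $h^{p-1}\ne0$. Since $\dim G=p^2-1$, we get $m=p+1$.

This use of $\kappa$ (Sections \ref{commutator} and \ref{diagonal}) is the new part of the paper.
The computation in Lemma \ref{wang} goes back to S.~Wang \cite{Wang}, and the argument on powers
of an additive class is a classical one for Hopf algebras (see \cite{MM}, and \cite{PS} for
Hopf algebras in the study of motives). From \cite{KM} we borrow the groups $\CH_D$, Lemmas
\ref{torsor}(2) and \ref{open}, the formula for the diagonal in terms of $h$, and the plan of
treating the trivial torsor first. Sections \ref{local} and \ref{splitS} contain variants of
known lemmas on motives. We include proofs of all these statements. Apart from textbook facts on
simple algebras, the group $\gSL_p$ and Chow groups, the proof of Theorem \ref{main} relies only
on the Krull-Schmidt theorem and on Rost's nilpotence lemma, both recalled in Section \ref{local}.

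\section{Torsors and their compactifications}

Since $p$ is prime, the algebra $D_K$ is either split or a division algebra, for any field
extension $K/F$.

\begin{lemma}\label{torsor}
Let $E$ be a $G$-torsor.

\noindent{\rm 1)} $D_{F(E)}$ is a division algebra.

\noindent{\rm 2)} If $X$ is a smooth compactification of $E$ and $x\in X\setminus E$, then $F(x)$
splits $D$.

\noindent{\rm 3)} If $X$ is a smooth compactification of $E$ and $X_K$ has a closed point of
degree prime to $p$, then $E(K)\neq\emptyset$.
\end{lemma}

\begin{proof}
1) Over a separable closure $F_\sep$ the variety $E$ becomes $\gSL_p$, whose coordinate ring is
factorial and has only constant units. This gives an exact sequence of Galois modules
\[
1\to F_\sep^\times\to F_\sep(E)^\times\to\Div(E_{F_\sep})\to0 .
\]
The last term is a permutation module, so its $H^1$ is zero. Hence $\Br(F)$ injects into
$H^2(F,F_\sep(E)^\times)\subset\Br(F(E))$.

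2) (Cf.\ \cite[Lemma 7.1]{KM}.) The local ring of $x$ is regular, so it is dominated by a
valuation ring of $F(E)$ with the same residue field $F(x)$. This valuation also has a center on
the projective closure $\{\Nrd=ct^p\}\subset\P(D\oplus F)$ of $E$. That center is not in $E$,
for otherwise the valuation would have two centers on the separated scheme $X$. It therefore
lies on the hyperplane $t=0$ and provides a nonzero element of $D_{F(x)}$ of reduced norm $0$.

3) We may assume that $D_K$ is a division algebra. The residue field $L$ of the given point does
not split $D$, so $E(L)\ne\emptyset$ by 2), that is, $c\in\Nrd(D_L^\times)$. The norm $N_{L/K}$
takes reduced norms to reduced norms. Thus the group $\Nrd(D_K^\times)$ contains $c^{[L:K]}$.
It also contains $c^p$, and hence $c$.
\end{proof}

\section{The groups $\CH_D$}

Following \cite[\S9]{KM}, for a variety $Y$ over $F$ we set
\[
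\CH_D(Y)=\Coker\bigl(\CH(Y\times S)\to\CH(Y)\bigr),
\]
the map being the push-forward along the projection. The degrees of the closed points of $S$
generate $p\Z$. Hence $\CH_D(Y)$ is an $\F_p$-vector space and $\CH_D(\Spec F)=\F_p$.

The push-forward along $Y\times S\to Y$ commutes with proper push-forwards, with pull-backs of
smooth varieties and with external products, and it satisfies the projection formula. So $\CH_D$
inherits these operations, and $\CH_D(Y)$ is a graded ring if $Y$ is smooth. The projective bundle
theorem, applied to $Y$ and $Y\times S$, gives
$\CH_D(\P^n\times Y)=\CH_D(Y)[z]/(z^{n+1})$, where $z$ is the hyperplane class.

\begin{lemma}\label{open}
Let $U\subset Y$ be an open subset such that $F(y)$ splits $D$ for all $y\in Y\setminus U$. Then
the restriction $\CH_D(Y)\to\CH_D(U)$ is bijective.
\end{lemma}

\begin{proof}
The restrictions $\CH(Y)\to\CH(U)$ and $\CH(Y\times S)\to\CH(U\times S)$ are onto. The kernel of
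the first one is generated by the classes of closed subvarieties $Z\subset Y\setminus U$. For
such $Z$ there is a rational map $Z\dashrightarrow S$, and the closure of its graph pushes forward
to $[Z]$. So $[Z]=0$ in $\CH_D(Y)$.
\end{proof}

\section{The commutator map}\label{commutator}

The group $H=\gPGL_1(D)$ is the complement of the hypersurface $\Nrd=0$ in
$\P(D)\simeq\P^{p^2-1}$. The algebra $D$ is split at every point of this hypersurface, so
$\CH_D(H)=\F_p[z]/(z^{p^2})$ by Lemma \ref{open}. Set $V=H\times H$ and $P=\P(D)\times\P(D)$.
For the same reason, for every smooth variety $Y$ we have
\begin{equation}\label{poly}
\CH_D(V\times Y)=\CH_D(P\times Y)=\CH_D(Y)[x,y]/(x^{p^2},y^{p^2}),
\end{equation}
where $x$ and $y$ are the two hyperplane classes.

The commutator of two invertible elements of $D$ has reduced norm $1$ and does not change when
they are multiplied by scalars. We obtain a morphism
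\[
\kappa:V\to G,\qquad (u,v)\mapsto uvu^{-1}v^{-1}.
\]

\begin{lemma}\label{wang}
The generic fiber of $\kappa$ has a closed point of degree prime to $p$.
\end{lemma}

\begin{proof}
Let $K=F(G)$ and let $g\in G(K)\subset D_K$ be the generic element. Its reduced characteristic
polynomial is separable, because over an algebraically closed field $\gSL_p$ contains matrices
with distinct eigenvalues. By Lemma \ref{torsor}(1), $D_K$ is a division algebra, so $K(g)/K$ is
a separable field extension of degree $p$. The Galois group of its normal closure is a transitive
subgroup of the symmetric group on $p$ letters. Let $K'$ be the fixed field of a Sylow
$p$-subgroup. Then $[K':K]$ is prime to $p$, and $L=K'(g)$ is a maximal subfield of $D_{K'}$ which
is cyclic over $K'$. Let $\sigma$ generate its Galois group.

We have $N_{L/K'}(g)=\Nrd(g)=1$. By Hilbert's Theorem 90, $g=u\,\sigma(u)^{-1}$ for some
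$u\in L^\times$. By the Skolem-Noether theorem, $\sigma$ is the conjugation by some
$v\in D_{K'}^\times$. Thus $g=uvu^{-1}v^{-1}$, and $(u,v)$ is a $K'$-point of the generic fiber.
\end{proof}

We write $e$ for the unit element of $G$ and $d=p^2-1$ for the dimension of $G$.

\begin{proposition}\label{retract}
{\rm 1)} The homomorphism $\kappa^*:\CH_D(G)\to\CH_D(V)$ is injective.

\noindent{\rm 2)} The external product $\CH_D(G)\otimes_{\F_p}\CH_D(Y)\to\CH_D(G\times Y)$ is
bijective for every smooth variety $Y$.

\noindent{\rm 3)} The class $[e]$ is a basis of $\CH_D^d(G)$.
\end{proposition}

\begin{proof}
The morphism $\kappa_Y=\kappa\times\id_Y$ is not proper. We can nevertheless define a
push-forward $\kappa_{Y*}$ as the composition
\[
\CH_D(V\times Y)\to\CH_D(V\times G\times Y)=\CH_D(P\times G\times Y)\to\CH_D(G\times Y).
\]
The first map is the push-forward along the closed embedding given by the graph of $\kappa$, the
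equality is (\ref{poly}), and the last map is the push-forward along the projection. Each of the
three steps preserves the dimension of cycles and is $\CH_D(G\times Y)$-linear. Each of them is
also compatible with external products, so that
$\kappa_{Y*}(\beta\times\gamma)=\kappa_*(\beta)\times\gamma$, where $\kappa_*$ is the map
obtained for $Y=\Spec F$.

Let $W\subset V$ be the closure of a point given by Lemma \ref{wang}, and let $n$ be the degree
of this point. Then $\kappa_*[W]=n[G]$. By linearity,
\[
\kappa_{Y*}\bigl(([W]\times1)\cdot\kappa_Y^*(\alpha)\bigr)=n\alpha
\quad\text{for all }\alpha\in\CH_D(G\times Y).
\]
As $n$ is prime to $p$, the map $\kappa_Y^*$ is injective and $\kappa_{Y*}$ is surjective. In
particular, 1) holds.

By (\ref{poly}), statement 2) is true with $V$ in place of $G$. Injectivity for $G$ follows by
applying $\kappa^*\otimes\id$, and surjectivity follows by applying $\kappa_{Y*}$.

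By (\ref{poly}) again, the $0$-dimensional part of $\CH_D(V)$ is spanned by the class of the point
$(1,1)$. Its image $[e]$ under $\kappa_*$ therefore spans $\CH_D^d(G)$. Finally, the push-forward
along the finite morphism $G\to H$ takes $[e]$ to the class $z^d\ne0$ of a rational point. So
$[e]\neq0$.
\end{proof}

\section{The diagonal of $\gSL_1(D)$}\label{diagonal}

\begin{theorem}\label{h}
There are $h\in\CH_D^{p+1}(G)$ and an integer $\lambda$ prime to $p$ such that
$h^{p-1}=\lambda[e]$ and the class $\Delta_G\in\CH_D(G\times G)$ of the diagonal satisfies
\[
\lambda\Delta_G=\sum_{i=0}^{p-1}h^i\times h^{p-1-i}.
\]
\end{theorem}

\begin{proof}
Write $A^i=\CH^i_D(G)$. By Proposition \ref{retract}(3), $A^d\neq0$; in particular $A^0=\F_p$.
Let $m\le d$ be the least positive integer with $A^m\ne0$, and choose a nonzero $h\in A^m$.

We first show that $m\geq p+1$. By (\ref{poly}) and Proposition \ref{retract}(1),
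$\kappa^*(h)=\varphi(x,y)$ for a nonzero binary form $\varphi$ of degree $m$ over $\F_p$. For
integers $i,j\geq0$ consider the morphism
\[
\iota:H\to V,\qquad u\mapsto(u^i,u^j).
\]
The map $u\mapsto u^i$ is given by forms of degree $i$ without common zeros on $H$. Hence
$\iota^*(x)=iz$, and likewise $\iota^*(y)=jz$. The composition $\kappa\circ\iota$ is constant, so
\[
0=\iota^*\kappa^*(h)=\varphi(i,j)\,z^m\quad\text{in }\F_p[z]/(z^{p^2}).
\]
As $m<p^2$, the form $\varphi$ vanishes at all $p+1$ points of $\P^1(\F_p)$. Thus $m\geq p+1$.

Now let $s:G\times G\to G$ be the morphism $(g_1,g_2)\mapsto g_1g_2^{-1}$. By Proposition
\ref{retract}(2) and the minimality of $m$, we have $s^*(h)=h'\times1+1\times h''$ with
$h',h''\in A^m$. Restriction to $G\times e$ gives $h'=h$, and restriction to the diagonal gives
$h'+h''=0$. Therefore
\[
s^*(h)=h\times1-1\times h .
\]
Suppose that $2\le k\leq p-1$ and $h^{k-1}\ne0$. The component of $s^*(h^k)$ in
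$A^{(k-1)m}\otimes A^m$ is $-k\,h^{k-1}\otimes h\neq0$, so $h^k\ne0$. By induction,
$h^{p-1}\ne0$. It follows that $m(p-1)\leq d=p^2-1$, whence $m=p+1$.

By Proposition \ref{retract}(3), $h^{p-1}=\lambda[e]$ with $\lambda$ prime to $p$. We conclude as
in \cite[Proposition 7.4]{KM}. The morphism $s$ is flat and its fiber over $e$ is the diagonal, so
\[
\lambda\Delta_G=s^*(h^{p-1})=(h\times1-1\times h)^{p-1},
\]
and $(a-b)^{p-1}=\sum_{i=0}^{p-1}a^ib^{p-1-i}$ in $\F_p[a,b]$.
\end{proof}

\begin{remark}
The proof shows that $\kappa^*(h)$ is a nonzero multiple of $x^py-xy^p$. It also yields
$\CH_D(G)=\F_p[h]/(h^p)$, which is the substance of the computation of the Chow ring of $G$ in
\cite[Theorem 1.2(1)]{KM}. Indeed, for $\alpha\in A^k$ compare the components in
$A^k\otimes A^d$ of the equal classes $(\alpha\times1)\Delta_G$ and $(1\times\alpha)\Delta_G$:
one finds that $\alpha$ is a multiple of a power of $h$.
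\end{remark}

\section{Motives with local endomorphism rings}\label{local}

We use the following two general results.

\smallskip
\noindent\emph{The Krull-Schmidt theorem} (\cite[Chapter I, Theorem 3.6]{Bass}).
Let $M=M_1\oplus\dots\oplus M_r$, where the $M_i$ are motives with local endomorphism rings.
Then every direct summand of $M$ is isomorphic to the sum of some of the $M_i$, and the
decomposition of $M$ into indecomposable motives is unique up to order and isomorphism.

\smallskip
\noindent\emph{Rost's nilpotence lemma} (\cite[Theorem 67.1]{EKM}).
Let $Y$ be a smooth complete variety and $f$ an endomorphism of $M(Y)$ such that $f_{F(y)}=0$ for
every point $y\in Y$. Then $f$ is nilpotent.

\smallskip
The endomorphism ring $\Lambda$ of a Tate motive is local. The next lemma (cf.\
\cite[Lemma 3.3]{snv}) will be applied both to $M(S)$ and to the Rost motive.

\begin{lemma}\label{loc}
Let $Y$ be a smooth complete geometrically irreducible variety whose closed points all have degree
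divisible by $p$. Let $N$ be a summand of $M(Y)$ such that for every point $y\in Y$ the motive
$N_{F(y)}$ is a sum of $p$ pairwise nonisomorphic Tate motives. Then the ring $\End(N)$ is local.
\end{lemma}

\begin{proof}
Let $f\in\End(N)$, and let $(f_1,\dots,f_p)$ be its image in $\End(N_{F(Y)})=\Lambda^p$. We show
that $f$ or $1-f$ is invertible.

The endomorphism $\prod_i(f-f_i)$ of $N$ vanishes over $F(Y)$. It vanishes over every $F(y)$ as
well, since $F(y)$ and $F(Y)$ lie in a common field and the endomorphism ring of a split motive
does not change under field extensions. So it is nilpotent. If all $f_i$ are units, then $f$ is a
root of a polynomial over $\Lambda$ with invertible constant term, and $f$ is invertible. If all
$f_i$ are divisible by $p$, the same applies to $1-f$.

There is no other case. Over $F(Y)$ the projector defining $N$ has the form $\sum u_i\times v_i$
with $\deg(u_iv_i)=1$, and the $(p-1)$-st iterate of $f$ is $\sum f_i^{p-1}u_i\times v_i$. The
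pull-back of this iterate along the diagonal is thus a $0$-cycle class on $Y$ of degree
$\sum f_i^{p-1}$. This degree is divisible by $p$, and modulo $p$ it is the number of units among
$f_1,\dots,f_p$.
\end{proof}

The \emph{multiplicity} $\mult(f)\in\Lambda$ of $f\in\End(M(S))\subset\CH(S\times S)$ is the degree
of the restriction of $f$ to the generic fiber of the first projection. The map $\mult$ is a
homomorphism of $\Lambda$-algebras and is compatible with field extensions. The following
statement contains Karpenko's theorem \cite{K95} on the indecomposability of $M(S)$ for our $D$.

\begin{corollary}\label{SB}
The ring $\End(M(S))$ is local. An element of this ring is invertible if and only if its
multiplicity is a unit.
\end{corollary}

\begin{proof}
Lemma \ref{loc} applies, because $S_{F(y)}\simeq\P^{p-1}$ for all $y\in S$. The multiplicity
modulo $p$ maps the ring onto $\F_p$, so its kernel is the maximal ideal.
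\end{proof}

\section{Motives split over $F(S)$}\label{splitS}

In this section $X$ is any smooth complete irreducible variety with split motive $M(X_{F(S)})$.
The induction over subvarieties in the next proof is a standard device (cf.\
\cite[Lemma 88.5]{EKM} and \cite{VZ}).

\begin{lemma}\label{factor}
An endomorphism $f$ of $M(X)$ that vanishes in $\CH_D(X\times X)$ factors through a finite sum of
shifts of $M(S)$.
\end{lemma}

\begin{proof}
Choose finitely many homogeneous classes $a_j\in\CH(X\times S)$ whose restrictions generate
$\CH(X_{F(S)})$. For any field extension $L/F$ and any $t\in S(L)$, the pull-backs $a_j(t)$
generate $\CH(X_L)$. Indeed, $S_L$ is a projective space, so $\CH(X_L)\to\CH(X_{L(S)})$ is an
isomorphism. By the projective bundle theorem it takes $a_j(t)$ to the restriction of $a_j$ to
$X_{L(S)}$. These restrictions generate $\CH(X_{L(S)})$ because $M(X_{F(S)})$ is split.

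Set $Y=S\times X$, and let $B\subset\CH(X\times Y)$ be the $\CH(Y)$-submodule generated by the
classes $a_j\times1$. We show by induction on $\dim Z$ that $B$ contains the image of
$\CH(X\times Z)$ for every closed subvariety $Z\subset Y$. Let $a_j^Z\in\CH(X\times Z)$ be the
pull-back of $a_j$ along $X\times Z\to X\times S$; it is defined because the target is smooth,
\cite[\S8.1]{Fulton}. Its push-forward to $X\times Y$ is $(a_j\times1)\cdot[X\times Z]\in B$. Its
restriction to $X_{F(Z)}$ is $a_j(t)$, where $t\in S(F(Z))$ is given by the projection $Z\to S$.
By localization, $\CH(X\times Z)$ is therefore generated by the $a_j^Z$ and the images of the
groups $\CH(X\times Z')$ for closed subvarieties $Z'\subsetneq Z$. This completes the induction,
and for $Z=Y$ we get $B=\CH(X\times S\times X)$.

By assumption, $f$ is the push-forward to $X\times X$ of an element of $B$, say of
$\sum_j(a_j\times1)\cdot(1\times b_j)$ with $b_j\in\CH(S\times X)$. This means that
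$f=\sum_jb_j\circ a_j$. Each $a_j$ is a morphism $M(X)\to M(S)(k_j)$ for some $k_j\in\Z$, and we
may replace $b_j$ by its homogeneous component that is a morphism $M(S)(k_j)\to M(X)$.
\end{proof}

The following is a variant of \cite[Proposition 4.6]{K10} (see also \cite[Lemma 10.4]{KM}).

\begin{lemma}\label{descent}
Let $N$ be a summand of $M(X)$, and let $K/F$ be a field extension that does not split $D$. If
$M(S_K)(i)$ is a summand of $N_K$, then $M(S)(i)$ is a summand of $N$.
\end{lemma}

\begin{proof}
Let $\pi$ be the projector defining $N$. There are morphisms $f:M(S_K)(i)\to M(X_K)$ and
$g:M(X_K)\to M(S_K)(i)$ with $g\pi_Kf=\id$. Both maps
\[
\CH(S\times X)\to\CH(X_{F(S)})\to\CH(X_{K(S)})
\]
are onto. So there are morphisms $f':M(S)(i)\to M(X)$ and $g':M(X)\to M(S)(i)$ over $F$ such that
$f-f'_K$ and $g-g'_K$ restrict to zero on $X_{K(S)}$.

The correspondence $g\pi_K(f-f'_K)$ vanishes on the generic fiber of the first projection of
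$S_K\times S_K$. Hence $g\pi_Kf'_K$ has multiplicity $1$, and it is invertible by Corollary
\ref{SB} applied over $K$. Similarly, $(g-g'_K)\pi_Kf'_K$ vanishes on the generic fiber of the
second projection. Hence the transposes of $g'\pi f'$ and of $g\pi_Kf'_K$ have the same
multiplicity, which is a unit. By Corollary \ref{SB}, the transpose of $g'\pi f'$ is invertible.
So $g'\pi f'$ is an automorphism of $M(S)(i)$ that factors through $N$.
\end{proof}

\section{Motivic decomposition}

We begin with the trivial torsor.

\begin{proposition}\label{trivial}
Let $X$ be a smooth compactification of $G$ such that $M(X_{F(S)})$ is split. Then
$M(X)\simeq R\oplus Q$, where $Q$ is a finite sum of shifts of $M(S)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{torsor}(2) and \ref{open}, we have $\CH_D(X)=\CH_D(G)$ and
$\CH_D(X\times X)=\CH_D(G\times G)$. Take $h$ and $\lambda$ from Theorem \ref{h} and lift $h$ to
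$\tilde h\in\CH^{p+1}(X)$. For $0\le i\le p-1$, the classes $\tilde h^i$ and $\tilde h^{p-1-i}$ are
morphisms
\[
M(X)\to\Lambda\bigl(i(p+1)\bigr)\to M(X)
\]
with composition $\tilde h^i\times\tilde h^{p-1-i}$. Their composition in the other order is
$\deg\tilde h^{p-1}$, which is congruent to $\lambda$ modulo $p$ and hence is a unit. So each of
the $p$ Tate summands of $R$ is a summand of $M(X)$.

By Theorem \ref{h} and Lemma \ref{factor}, the endomorphism
$\lambda\cdot\id-\sum_i\tilde h^i\times\tilde h^{p-1-i}$ factors through a finite sum $Q'$ of shifts
of $M(S)$. Thus the identity of $M(X)$ factors through $R\oplus Q'$, that is, $M(X)$ is a summand
of $R\oplus Q'$. By Corollary \ref{SB} and the Krull-Schmidt theorem, $M(X)$ is the sum of some
shifts of $M(S)$ and some of the Tate summands of $R$. We have seen that all of the latter occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
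Write
\[
M(X)\simeq\cR\oplus M(S)(n_1)\oplus\dots\oplus M(S)(n_r)
\]
with $r$ as large as possible; $r$ is bounded by the rank of $\CH(X_{F(S)})$. Then no shift of
$M(S)$ is a summand of $\cR$. We claim that $\cR$ is a Rost motive of $X$. By Lemma
\ref{torsor}(3), we have to show that $\cR_K\simeq R$ for every field extension $K/F$ with
$E(K)\neq\emptyset$.

Suppose first that $D_K$ is a division algebra. As $E_K\simeq G_K$, Proposition \ref{trivial}
applies to $X_K$. By the Krull-Schmidt theorem over $K$, the motive $\cR_K$ is the sum of $R$ and
some shifts of $M(S_K)$. By Lemma \ref{descent}, no such shift occurs. So $\cR_K\simeq R$. In view
of Lemma \ref{torsor}(1), this covers the field $K=F(X)$.

Suppose now that $D_K$ is split. The motive $M(X_{K(S)})$ is split and the extension $K(S)/K$ is
purely transcendental, so it does not change Chow groups. Hence $M(X_K)$ is split, and so is its
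summand $\cR_K$. Passing to a field that contains both $K$ and $F(X)$, we see that $\cR_K$ and $R$
have the same Tate summands. The claim follows.

If $E$ is trivial, then $\cR\simeq R$. If not, all closed points of $X$ have degree divisible by
$p$ by Lemma \ref{torsor}(3). Moreover, $\cR_{F(x)}\simeq R$ for every $x\in X$ by the claim. So
$\End(\cR)$ is local by Lemma \ref{loc}. In both cases we have decomposed $M(X)$ into motives with
local endomorphism rings. Such motives are indecomposable, and the uniqueness follows from the
Krull-Schmidt theorem.
\end{proof}

\end{document}
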